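\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Two vectors suffice for a coprime linear group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halasi and Podoski showed that if $V$ is a finite vector space and $G\leq GL(V)$ has order prime to $|V|$, then some pair of vectors has trivial stabilizer in $G$. We give a short proof. One explicit pair of vectors handles all tensor product actions, one recursion handles the groups of symplectic type, and the difficult almost quasisimple groups are treated together as reflection groups. The classification of finite simple groups enters through two quoted theorems, both of which the original proof also needs. Outside these, no computer calculation is used.
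\end{abstract}
\maketitle

\section{Introduction}

A base for a permutation group $G$ is a set of points which only the identity fixes pointwise, and $b(G)$ denotes the least size of a base. A linear group $G\leq GL(V)$ on a finite vector space is \emph{coprime} if $(|G|,|V|)=1$. Such a group need not have a regular orbit on $V$, as $D_8\leq GL(2,3)$ shows.

P.~P.~P\'alfy and L.~Pyber \cite{PP} proved that $|G|<|V|^2$ for every coprime linear group, and D.~Gluck and K.~Magaard \cite{GM} proved that $b(G)\leq 94$. The optimal bound was obtained by T.~R.~Wolf \cite{Wo} for supersolvable groups, by S.~Dolfi \cite{D2} and E.~P.~Vdovin \cite{Vd} for solvable groups, and by Z.~Halasi and K.~Podoski in general.

\begin{thm}[Halasi, Podoski \cite{HP}]\label{main}
If $G\leq GL(V)$ is a coprime linear group on a finite vector space, then $C_G(x)\cap C_G(y)=1$ for some $x,y\in V$.
\end{thm}

We know of no proof other than the original one. The extension to $p$-solvable groups by Halasi and A.~Mar\'oti \cite{HM} refers to \cite{HP} for the three main cases. Our proof keeps the Clifford-theoretic outline of \cite{HP}, including its reductions to primitive groups and to the prime field, and replaces the treatment of each main case.

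\begin{enumerate}
\item For tensor products, \cite{HP} uses strong bases, computes the stabilizers of certain tensors, and distinguishes several cases, the last of which is finished in GAP. We use a single formula for all fields, dimensions and numbers of factors.
\item For almost quasisimple groups, \cite{HP} gives individual arguments for the alternating groups and for five exceptional modules. All of these come from reflection groups, and we settle them by bounding the degree of one polynomial.
\item Groups of symplectic type take up the longest part of \cite{HP}. That part needs regular partitions of $\FF r^k$, bases found by computer, and separate monomial and non-monomial constructions. We lift a base from dimension $n/r$ to dimension $n$ by one formula, and start the recursion by hand.
\end{enumerate}
The passage from linear to semilinear groups also becomes a short averaging argument.

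The proof is not classification-free. As in \cite{HP}, we quote a theorem on colorings of primitive permutation groups (Theorem \ref{color}) and one on regular orbits of quasisimple groups (Theorem \ref{gkp}). Their proofs use the classification and computers. We need only a weak form of the second, and no lemma of \cite{HP} is assumed.

Throughout, $V$ has dimension $n$ over $F=\FF q$, the characteristic is $p$, and $Z$ is the group of scalars. Unless stated otherwise, $G\leq GL(V)$ is coprime. From now on a \emph{base} means a pair $(x,y)$ as in Theorem \ref{main}. Any pair whose span contains a base is a base. So we may always take $x\neq0$, and we may take $x,y$ independent if $n\geq2$. The induction hypothesis is
\begin{equation}\tag{$I_n$}
\text{coprime linear groups of dimension $<n$, over all finite fields, have bases.}
\end{equation}
Section 2 disposes of imprimitive groups. Sections 3, 4 and 5 treat the three cases above, and Section 6 puts them together.

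\section{Regular colorings and imprimitive groups}

A coloring of the points of a permutation group is \emph{regular} if only the identity preserves every color class.

\begin{thm}[Gluck {\cite[Corollary 1]{Gl}}, Seress {\cite[Theorem 2]{Se}}, Dolfi {\cite[Lemma 1]{D1}}]\label{color}
Let $K$ be a primitive permutation group of degree $m$. If $|K|$ is odd, then $K$ has a regular coloring with two colors. If $K\not\geq A_m$, then it has one with four colors, and three colors suffice unless $K$ is $PGL(2,5)$, $PSL(3,2)$, $AGL(3,2)$, $M_{11}$ or $M_{12}$.
\end{thm}

It follows that a primitive $p'$-group $K$ has a regular coloring with values in $\FF p$. Indeed, the five exceptions have order divisible by $3$, and if $p$ is odd and $K\geq A_m$, then $m<p$. The next argument is that of \cite[Section 2]{HP}, applied to a coarsest decomposition as in \cite{HM}.

\begin{thm}\label{imprim}
Assume $(I_n)$. If $G$ is reducible or imprimitive, then it has a base.
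\end{thm}

\begin{proof}
If $G$ is reducible, write $V=V_1\oplus V_2$ by Maschke's theorem and add bases for the groups induced on the summands.

Otherwise let $G$ permute the summands of $V=V_1\oplus\dots\oplus V_m$, with $m\geq 2$ minimal. The induced permutation group is primitive, so it has a regular coloring $i\mapsto c_i\in\FF p$. Let $(x_1,y_1)$, with $x_1\neq0$, be a base for the group induced on $V_1$ by its stabilizer. Choose $g_i\in G$ with $g_iV_1=V_i$ and put
\[
x=\sum_i g_ix_1,\qquad y=\sum_i g_i(y_1+c_ix_1).
\]
Suppose that $g\in G$ fixes $x$ and $y$, and that $gV_i=V_j$. Then $h=g_j^{-1}gg_i$ fixes $x_1$ and sends $y_1$ to $y_1+(c_j-c_i)x_1$. As $h$ has order prime to $p$, we get $c_i=c_j$. Thus $g$ preserves the coloring and stabilizes every $V_i$. It then fixes every $g_ix_1$ and $g_iy_1$, so $g=1$.
\end{proof}

\section{Actions on tensor products}

Our first vector is a pure tensor, as in some cases of \cite[Section 9]{HM}. By coprimality its stabilizer preserves a grading of $V$, so the second vector can impose a separate condition in each degree.

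\begin{thm}\label{tensor}
Assume $(I_n)$. Let $\End(V)$ be generated by $t\geq2$ pairwise commuting unital subalgebras $A_i\simeq M_{d_i}(F)$ with $d_i\geq2$. If $G$ permutes the $A_i$ by conjugation, then $G$ has a base.
\end{thm}

\begin{proof}
Write $V=V_1\otimes\dots\otimes V_t$ with $A_i=\End(V_i)$. By the Skolem--Noether theorem, each $g\in G$ is given by a permutation $\pi$ of the factors and linear isomorphisms $g_i:V_i\to V_{\pi(i)}$, unique up to scalars with product $1$. The maps $g_i$ arising from elements with $\pi=1$ form a group $G_i\leq GL(V_i)$. Modulo scalars it is a section of $G$. So it is coprime and has a base $(a_i,b_i)$ of independent vectors.

Put $x=a_1\otimes\dots\otimes a_t$ and $H=C_G(x)$. For $g\in H$ we normalize the $g_i$ so that $g_ia_i=a_{\pi(i)}$. Averaging gives an $H$-invariant linear form $\varphi$ on $V$ with $\varphi(x)=1$. Let
\[
U_i=\{v\in V_i\mid\varphi(a_1\otimes\dots\otimes a_{i-1}\otimes v\otimes a_{i+1}\otimes\dots\otimes a_t)=0\}.
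\]
Then $V_i=\gen{a_i}\oplus U_i$, and $g_iU_i=U_{\pi(i)}$ for $g\in H$. After adding a multiple of $a_i$ to $b_i$, we may assume that $b_i\in U_i$.

For $S\subseteq\{1,\dots,t\}$ let $V_S$ be the tensor product with factor $U_i$ for $i\in S$ and $\gen{a_i}$ for $i\notin S$. Then $V=\bigoplus_S V_S$, and $gV_S=V_{\pi(S)}$ for $g\in H$. Put
\[
y=y_1+\dots+y_t,\qquad y_j=b_1\otimes\dots\otimes b_j\otimes a_{j+1}\otimes\dots\otimes a_t\in V_{\{1,\dots,j\}}.
\]
Let $g\in H$ fix $y$. The sets $\{1,\dots,j\}$ have different sizes, so $\pi$ stabilizes each of them and $g$ fixes each $y_j$. Hence $\pi=1$, and the equations $gy_j=y_j$ give successively $g_1b_1=b_1,\dots,g_tb_t=b_t$. Thus every $g_i$ is the identity.
\end{proof}

\begin{cor}\label{central}
Assume $(I_n)$. Suppose that an absolutely irreducible subgroup of $G$ is a product of $t\geq2$ pairwise commuting non-abelian subgroups $N_i$, which $G$ permutes by conjugation. Then $G$ has a base.
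\end{cor}

\begin{proof}
The span $A_i$ of $N_i$ is semisimple and non-commutative. Its center commutes with every $N_j$, so it equals $F$. By Wedderburn's theorems $A_i$ is a full matrix algebra over $F$, and Theorem \ref{tensor} applies.
\end{proof}

\section{Almost quasisimple groups}

D.~P.~M.~Goodwin, C.~K\"ohler and H.~Pahlings listed the coprime almost quasisimple groups with no regular orbit, together with a smallest vector stabilizer. Their table is reproduced in \cite[Section 4]{HP}. We need only the following consequence, obtained by comparing the order of the listed stabilizer with $p$.

\begin{thm}[Goodwin \cite{Go}, K\"ohler and Pahlings {\cite[Theorem 2.2]{KP}}]\label{gkp}
Let $F=\FF p$ and let $G$ have an irreducible quasisimple normal subgroup $N$. Then one of the following holds.
\begin{enumerate}
\item $|C_G(x)|\leq p+1$ for some $x\in V$.
\item $N=A_c$ with $5\leq c<p$, and $V$ is the deleted permutation module.
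\item $(N,n)$ is one of $(U_4(2),6)$, $(2.\Omega_8^+(2),8)$, $(2.U_4(2),4)$, $(U_4(2),5)$ and $(6_1.U_4(3),6)$.
\end{enumerate}
\end{thm}

\begin{rem}
The entry of \cite{KP} for $2.\Omega_8^+(2)$ was later completed and corrected by F.~L\"ubeck; see \cite[Remark 1.3]{Le}. This does not affect the statement above, since (3) places no condition on $p$ or on $G/N$.
\end{rem}

In (2) and (3) the group $N$ is the derived subgroup of a complex reflection group. We use Steinberg's theorem \cite[Theorem 1.5]{St} that in a finite complex reflection group, a vector lying on no reflecting hyperplane has trivial stabilizer. Scalars are controlled by invariants, as in Springer's theory of regular elements \cite{Sp}.

\begin{lem}\label{refl}
Let $W$ be a finite irreducible complex reflection group of rank $n$ with $h$ reflecting hyperplanes, and let $p\nmid|W|$. Let $F=\FF p$, and suppose that $W\leq GL(V)$ has the reflection character as its Brauer character. Let $d_1,\dots,d_s$ $(s\geq0)$ be degrees of basic invariants of $W$ such that $W$ contains every $\lambda\in Z$ satisfying $\lambda^{d_i}=1$ for all $i$. If
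\[
\delta:=h+d_1+\dots+d_s-(n-1)<p^2,
\]
then $WZ$ has a base.
\end{lem}

\begin{proof}
Since $V\otimes\FF{p^2}\simeq V\oplus V$ as $\FF p$-modules for $WZ$, it suffices to find one vector of $V\otimes\FF{p^2}$ with trivial stabilizer.

As $p\nmid|W|$, the character determines the dimensions of the fixed spaces of subgroups of $W$, and hence the inclusions between these spaces. It also determines the dimension of the space of invariants in each degree. All these data are therefore the same as over $\mathbb C$. Thus $V$ has $h$ reflecting hyperplanes $\ker\alpha_j$, their intersection is zero, and the fixed space of each non-identity element of $W$ lies in one of them. Moreover, there are non-zero homogeneous invariants $f_i$ of degree $d_i$.

Take $n$ independent forms among the $\alpha_j$ as coordinates. The non-zero polynomial $\prod\alpha_j\prod f_i$ has degree at most $\delta<p^2$ in each coordinate, so it is non-zero at some $z\in V\otimes\FF{p^2}$. Suppose that $\lambda wz=z$ with $\lambda\in Z$ and $w\in W$. Then $f_i(z)=\lambda^{d_i}f_i(z)$ for all $i$, so $\lambda\in W$. Since $z$ lies on no reflecting hyperplane, $\lambda w=1$.
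\end{proof}

\begin{thm}\label{quasi}
If $G$ has an irreducible quasisimple normal subgroup $N$, then $G$ has a base.
\end{thm}

\begin{proof}
Let $U$ be an irreducible $\FF pN$-submodule of $V$. It spans $V$ over $F$, so its stabilizer in $G$ acts faithfully on it. If $g\in G$ fixes a non-zero vector of $U$, then $gU\cap U\neq0$, so $gU=U$. Hence a base in $U$ for the stabilizer of $U$ is a base for $G$. We may thus assume that $F=\FF p$ and apply Theorem \ref{gkp}.

In case (1), the fixed spaces of the non-identity elements of $C_G(x)$ contain at most $p(p^{n-1}-1)+1<p^n$ vectors altogether. Take $y$ outside them.

In the other cases let $W$ be the reflection group in the table below; its numerical data can be found in \cite{LT}. We have $N=W'$. Up to complex conjugation, the character of $N$ on $V$ is the restriction of the reflection character. This restriction is absolutely irreducible and has the same field of values as the reflection character, and the automorphisms of $N$ fixing it are induced by $W$. (These facts are classical for $A_c$; for the other groups see \cite{At}.) Thus $W$ acts on $V$, and $G\leq WZ$ by Schur's lemma.
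\[
\begin{array}{lclccccc}
\toprule
N&n&W&|Z(W)|&h&p&d_i&\delta\\
\midrule
A_c&c-1&S_c&1&c(c-1)/2&>c&2,3&<c^2\\
U_4(2)&6&W(E_6)&1&36&\geq7&2,5&38\\
2.\Omega_8^+(2)&8&W(E_8)&2&120&\geq11&2&115\\
2.U_4(2)&4&G_{32}&6&40&7&\text{none}&37\\
&&&&&\geq11&12,18&67\\
U_4(2)&5&G_{33}&2&45&7&4&45\\
&&&&&\geq11&4,6&51\\
6_1.U_4(3)&6&G_{34}&6&126&\geq13&6&127\\
\bottomrule
\end{array}
\]
The table covers every possible $p$, because $p\nmid|N|$, and in the last row $Z(N)\leq Z$ forces $6\mid p-1$. In each row $\gcd(p-1,d_1,\dots,d_s)$ divides $|Z(W)|$ and $\delta<p^2$. So Lemma \ref{refl} applies.
\end{proof}

\section{Groups of symplectic type}

In this section $n>1$ and $Z\leq N\trianglelefteq G$, where $N$ is absolutely irreducible and $N/Z$ is an elementary abelian $r$-group. Recall that $r\mid q-1$, that $|N/Z|=n^2$, and that commutators define a non-degenerate alternating form on $N/Z$.

Consider the map $Q:N/Z\to Z/Z^r\simeq\FF r$ induced by $u\mapsto u^r$. We have
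\begin{equation}\label{power}
(uv)^r=u^rv^r[v,u]^{r(r-1)/2}.
\end{equation}
If $r=2$ and $q\equiv3\pmod4$, this shows that $Q$ is a non-degenerate quadratic form, of plus or minus type. Otherwise $Q$ is linear, and its kernel is non-zero and $G$-invariant. So the following condition holds whenever $N/Z$ is a chief factor of $G$, and we assume it throughout the section.
\begin{equation}\tag{$*$}
\text{If $r$ is odd or $4\mid q-1$, each coset of $Z$ in $N$ contains some $u$ with $u^r=1$.}
\end{equation}

\begin{defin}
A vector $v$ is \emph{free} if $C_N(v)=1$. A base $(x,y)$ for $G$ is \emph{good} if $x$ is free, $y\neq0$, and some free vector lies outside the orbit $Ny$.
\end{defin}

In particular, a base is good if $x$ is free and $y$ is non-zero and not free. As in \cite[Section 5]{HP}, we shall exploit the fact that $C_G(v)$ normalizes $C_N(v)$ and so permutes its eigenspaces.

\subsection{Lifting a base from an eigenspace}

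Let $n>2$. There is an $a\in N\setminus Z$ with $a^r=1$, either by $(*)$ or because a quadratic form in at least four variables over $\FF2$ has a non-trivial zero. Take any such $a$, and take $b\in N$ with $ab=\omega ba$, where $\omega\neq1$. Then
\[
V=V_0\oplus\dots\oplus V_{r-1},\qquad V_i=\ker(a-\omega^i)=b^iV_0.
\]
The group $N$ permutes the $V_i$ by translating the indices modulo $r$, with kernel $C_N(a)$.

Suppose that $n>r$, and let $G_0$ and $N_0$ be the groups induced on $V_0$ by its stabilizers in $G$ and $N$. Let $e$ be the projection onto $V_0$. As $N$ spans $\End(V)$ and $eue=0$ for $u\in N\setminus C_N(a)$, the group $N_0$ spans $\End(V_0)$. So $(G_0,N_0)$ satisfies the hypotheses of this section, including $(*)$, in dimension $n/r$. Comparing orders gives $N_0\simeq C_N(a)/\gen a$. In the quadratic case it follows that the type of $Q$ is unchanged.

If $0\neq v\in V_0$, then any element of $N$ sending $v$ into $V_0$ lies in $C_N(a)$. Hence
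\begin{equation}\label{down}
Nv\cap V_0=N_0v,\qquad\text{and}\qquad C_N(v)=\gen a\iff v\text{ is free for }N_0.
\end{equation}

\begin{lem}\label{step}
If $G_0$ has a good base, then so does $G$.
\end{lem}

\begin{proof}
Let $(x,y)$ be a good base for $G_0$, and let $z\in V_0\setminus N_0y$ be free for $N_0$. By \eqref{down} we have $C_N(x)=C_N(z)=\gen a$ and $Nz\neq Ny$. Put
\[
w=y+bz+\sum_{i=2}^{r-1}b^iy.
\]
All $r$ components of $w$ are non-zero, and $bz$ is the only one in $Nz$.

An element of $C_N(w)$ therefore fixes $bz$, so it is a power of $bab^{-1}=\omega^{-1}a$. It then fixes the component $y\in V_0$ as well, so it is trivial. Thus $w$ is free. Since $x$ is non-zero and not free for $N$, it remains to show that $(w,x)$ is a base.

Let $g\in G$ fix $x$ and $w$. It normalizes $\gen a$, so it stabilizes $V_0$ and permutes the other $V_i$. Hence it fixes $y$, and so it is trivial on $V_0$. In particular $g$ fixes $z$ and preserves $Nz$, so it fixes the component $bz$. The element $c=b^{-1}gbg^{-1}$ of $N$ now fixes $z$, whence $c\in\gen a$. For $v\in V_0$ we have $gb^iv=(bc)^iv$. As $c$ is scalar on each $V_j$, it follows that $g$ is scalar on each $V_i$. Finally, $g$ fixes $w$, whose components are non-zero, so $g=1$.
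\end{proof}

\begin{rem}\label{two}
If $r=2$, then $g$ fixes $bz$ simply because it stabilizes $V_1$. In that case $(w,x)$ is a base even if $z\in N_0y$.
\end{rem}

\subsection{Finding a good base in the smallest dimensions}

For $q=3,5$ we borrow from \cite{HP} the use of vectors with three non-zero components. Let $r=2$, and let $D\leq N$ have order $4$ with $D\cap Z=1$. Its four eigenspaces are indexed by its characters, and $N$ permutes them as a regular four-group. Let $U_0=C_V(D)$.

\begin{lem}\label{three}
If $C_N(u)=D$ for all $0\neq u\in U_0$, then every vector with exactly three non-zero components in the eigenspaces of $D$ is free.
\end{lem}

\begin{proof}
After applying an element of $N$, we may assume that one of these components lies in $U_0$. An element of $N$ fixing the vector stabilizes the fourth eigenspace, and hence all four. So it fixes each component. It therefore lies in $D$, and in the kernels of three characters of $D$, so it is trivial.
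\end{proof}

\begin{lem}\label{start}
The group $G$ has a good base in each of the following cases.
\begin{enumerate}
\item $r$ is odd and $n=r$.
\item $r=2$, $q\geq7$ and $n=2$.
\item $q=5$, $n=4$, and $G$ has a base.
\item $q=3$, and either $n=4$ with $Q$ of plus type or $n=8$ with $Q$ of minus type.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Case 1.} Take $a,b$ as above with $b^r=1$, so that $N=Z\gen{a,b}$. Let $u_0$ span $V_0$ and put $u_i=b^iu_0$. Then $C_N(u_0)=\gen a$. No non-trivial translation modulo $r$ preserves $\{1,2\}$, and no non-trivial element of $Z\gen a$ fixes both $u_1$ and $u_2$. So $u_1-u_2$ is free. We show that $(u_1-u_2,u_0)$ is a base.

Let $g\in G$ fix both vectors. Then $g^{-1}ag=a^j$ for some $j$, so $gV_i=V_{ji}$. Suppose that $g$ interchanges $V_1$ and $V_2$. Then $j\equiv2$ and $2j\equiv1$, so $r=3$. Also $g$ interchanges $u_1$ and $-u_2$, so it has order $2$, and $q$ is odd. The element $gbg^{-1}\in N$ sends $u_0$ to $-u_2$, so it has the form $-b^2a^m$. By \eqref{power} its cube is $-1$, which contradicts $b^3=1$.

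Hence $g$ fixes $u_0,u_1,u_2$. Then $b^{-1}gbg^{-1}\in N$ fixes $u_0$ and $u_1$, so it is trivial. Thus $g$ commutes with $b$ and fixes every $u_i$.

\textbf{Case 2.} Each of the three involutions of $N/Z$ fixes at most two of the $q+1\geq8$ lines of $V$. So $N/Z$ has a regular orbit of four lines. Let $x$ span one of them, and let $y$ span a line outside this orbit. Then $(x,y)$ is a good base.

\textbf{Case 3.} Let $e_0\neq0$ be any vector which is not free, put $D=C_N(e_0)$, and form $V_0$ using some $1\neq a\in D$. By $(*)$, the group $N_0$ contains three pairwise anticommuting involutions. Their six eigenlines are distinct and exhaust the lines of $V_0\simeq\FF5^2$. So no vector is free for $N_0$, and $|D|>2$ by \eqref{down}. As $D$ embeds in $N/Z$ as a totally isotropic subspace, $|D|=4$. Its eigenspaces are lines $\gen{e_0},\dots,\gen{e_3}$, and Lemma \ref{three} applies.

The free vectors $e_0+e_1+e_2$ and $e_0+e_1+2e_2$ lie in different $N$-orbits. Indeed, an element taking one to the other would stabilize all four lines, fix $e_0$ and have eigenvalue $2$, whereas the elements of $D$ have eigenvalues $\pm1$. So it suffices to find a free vector in a plane $P$ with trivial pointwise stabilizer in $G$.

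We may suppose that $P$ contains a non-zero vector which is not free, and take it as $e_0$. Choose $0\neq v\in P\cap\gen{e_1,e_2,e_3}$. Each plane $\gen{e_0,e_i}$ is fixed pointwise by an involution of $D$, so $v$ has at least two non-zero coordinates. By Lemma \ref{three}, either $v$ or $e_0+v$ is free.

\textbf{Case 4.} Here $N$ is $2_+^{1+4}$ or $2_+^{1+4}\circ Q_8$, and it has a unique faithful irreducible representation. We may therefore use the following model. Let $V=F^4\otimes U$, where $F^4$ has a basis $e_i$ indexed by $i\in\FF2^2$. Either $U=F$ and $R=\{\pm1\}$, or $U=F^2$ and $R=Q_8\leq GL(U)$. Then $N$ is generated by $R$, the translations $\tau_l:e_i\mapsto e_{i+l}$, and the group $D$ of the four maps $e_i\mapsto(-1)^{i\cdot l}e_i$. The eigenspaces of $D$ are $U_i=e_i\otimes U$. As $R$ is semiregular on $U\setminus\{0\}$, the hypothesis of Lemma \ref{three} holds.

Let $t_i$ act as $-1$ on $U_i$ and as $1$ on the other three summands. The matrix $M=((-1)^{i\cdot j})$, acting on $F^4$, satisfies $M^2=1$ and normalizes $N$. The maps $t_0$ and $Mt_0M$ are induced by the orthogonal reflections of $F^4$ in $e_0$ and $f=\sum e_i$. Their product permutes $e_0,f,-e_0-f$ cyclically, so the $3'$-group $G$ cannot contain both. Replacing $G$ by $MGM$ if necessary, we may assume that $t_0\notin G$. Conjugating by translations gives $t_i\notin G$ for all $i$.

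Choose non-zero vectors $u,u'$ which together span $U$, and put $x=e_0\otimes u$. The group $C_G(x)$ normalizes $D$. It permutes the three spaces $U_i$ with $i\neq0$ as a $3'$-subgroup of $S_3$, which has order at most $2$. So we can name the non-zero indices $i,j,k$ in such a way that every element of $C_G(x)$ stabilizing $U_k$ stabilizes all four spaces. The vector
\[
w=e_0\otimes u'+e_i\otimes u+e_j\otimes u
\]
is free and $x$ is not. We show that $(w,x)$ is a base.

Let $g\in G$ fix both. It stabilizes $U_k$, so it fixes each component of $w$, and it is trivial on $U_0$. For $l\in\{i,j\}$ the element $c_l=\tau_l^{-1}g\tau_lg^{-1}\in N$ fixes $x$, so $c_l\in D$. Applying the identity $g\tau_l=\tau_lc_lg$ to $U_0$ shows that $g$ is trivial on $U_i$ and $U_j$. Applying it with $l=i$ to $U_j$ then shows that $g$ acts as $\pm1$ on $U_k$. Since $t_k\notin G$, we get $g=1$.
\end{proof}

\begin{thm}\label{sympl}
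Assume $(I_n)$ and $n>2$. If $N/Z$ is a chief factor of $G$, then $G$ has a base.
\end{thm}

\begin{proof}
First let $(q,n)=(5,4)$. Then $G$ induces on $N/Z$ an irreducible $\{2,3\}$-subgroup of $Sp(4,2)\simeq S_6$. This subgroup is solvable and has no non-trivial normal $2$-subgroup, so it has a non-trivial normal $3$-subgroup. Distinct Sylow $3$-subgroups of $S_6$ meet trivially, so it normalizes one of them. Such a normalizer is the stabilizer $Sp(2,2)\wr S_2$ of a decomposition of $N/Z$ into two orthogonal non-degenerate planes. Corollary \ref{central} applies to the preimages of these planes.

Next let $(q,n)=(3,4)$ with $Q$ of minus type. Then $N_0\simeq Q_8$, and every non-zero vector of $V_0$ is free for $N_0$. Apply Remark \ref{two} to a basis $x,y$ of $V_0$, with $z=x$.

In every other case, passing from $(G,N)$ to $(G_0,N_0)$ zero or more times leads to a case of Lemma \ref{start}. If this is case (3), then $n>4$, and $(I_n)$ supplies the base required there. Repeated use of Lemma \ref{step} now gives a good base for $G$.
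\end{proof}

\section{Proof of Theorem \ref{main}}

The following fact is proved in \cite[Lemma 6.1]{HP} by counting cosets of subfields. Averaging is quicker.

\begin{lem}\label{semi}
Let $G$ be a $p'$-group of semilinear transformations of a finite vector space over a field $E$ of characteristic $p$. If the subgroup $L$ of $E$-linear elements of $G$ has a base, then so does $G$.
\end{lem}

\begin{proof}
Let $(x,y)$ be a base for $L$ with $x\neq0$, and let $T$ be the stabilizer of the coset $y+Ex$ in $C_G(x)$. Replacing $y$ by $|T|^{-1}\sum_{t\in T}ty\in y+Ex$, we may assume that $T$ fixes $y$. Write $E=\FF p(\theta)$. If $g\in G$ fixes $x$ and $y+\theta x$, then $g\in T$, so $g$ fixes $y$ and $\theta x$. The field automorphism belonging to $g$ therefore fixes $\theta$. Hence $g\in L$, and so $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, for all finite fields at once. If $n\leq2$, any spanning pair is a base. So let $n>2$ and assume $(I_n)$. Since $GZ$ is coprime, we may assume that $Z\leq G$. By Theorem \ref{imprim} we may assume that $G$ is irreducible and primitive.

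Let $N/Z$ be a minimal normal subgroup of $G/Z$, and let $A$ be the $F$-span of $N$. By Clifford's theorem $V$ is a homogeneous $FN$-module, so $A$ is a simple algebra. Its center $E$ is a field, over which $G$ acts semilinearly. If $E\neq F$, then $\dim_EV<n$, and $(I_n)$ and Lemma \ref{semi} give a base.

We may thus assume that $A\simeq M_d(F)$, where $d\geq2$ because $N\neq Z$. If $d<n$, apply Theorem \ref{tensor} to $A$ and its centralizer, which is isomorphic to $M_{n/d}(F)$. So we may assume that $N$ is absolutely irreducible.

If $N/Z$ is abelian, use Theorem \ref{sympl}. Otherwise $N/Z$ is a direct product of non-abelian simple groups $N_1/Z,\dots,N_t/Z$. The derived subgroups $N_i'$ are quasisimple, commute in pairs and are permuted by $G$. Together with $Z$ they generate $N$, so their product is absolutely irreducible. Corollary \ref{central} gives a base if $t\geq2$, and Theorem \ref{quasi} gives one if $t=1$.
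\end{proof}

\begin{thebibliography}{99}
\bibitem{At} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{D1} S.~Dolfi, Orbits of permutation groups on the power set, \emph{Arch. Math.} 75 (2000), 321--327.
\bibitem{D2} S.~Dolfi, Large orbits in coprime actions of solvable groups, \emph{Trans. Amer. Math. Soc.} 360 (2008), 135--152.
\bibitem{Gl} D.~Gluck, Trivial set-stabilizers in finite permutation groups, \emph{Canad. J. Math.} 35 (1983), 59--67.
\bibitem{GM} D.~Gluck, K.~Magaard, Base sizes and regular orbits for coprime affine permutation groups, \emph{J. London Math. Soc.} 58 (1998), 603--618.
\bibitem{Go} D.~P.~M.~Goodwin, Regular orbits of linear groups with an application to the $k(GV)$-problem, 1 and 2, \emph{J. Algebra} 227 (2000), 395--432 and 433--473.
\bibitem{HM} Z.~Halasi, A.~Mar\'oti, The minimal base size for a $p$-solvable linear group, \emph{Proc. Amer. Math. Soc.} 144 (2016), 3231--3242; arXiv:1310.5454.
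\bibitem{HP} Z.~Halasi, K.~Podoski, Every coprime linear group admits a base of size two, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5857--5887. Our references are to arXiv:1212.0199.
\bibitem{KP} C.~K\"ohler, H.~Pahlings, Regular orbits and the $k(GV)$-problem, in: \emph{Groups and Computation III}, de Gruyter, 2001, 209--228.
\bibitem{Le} M.~Lee, Regular orbits of quasisimple linear groups I, arXiv:1911.05785.
\bibitem{LT} G.~I.~Lehrer, D.~E.~Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.
\bibitem{PP} P.~P.~P\'alfy, L.~Pyber, Small groups of automorphisms, \emph{Bull. London Math. Soc.} 30 (1998), 386--390.
\bibitem{Se} \'A.~Seress, Primitive groups with no regular orbits on the set of subsets, \emph{Bull. London Math. Soc.} 29 (1997), 697--704.
\bibitem{Sp} T.~A.~Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} 25 (1974), 159--198.
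\bibitem{St} R.~Steinberg, Differential equations invariant under finite reflection groups, \emph{Trans. Amer. Math. Soc.} 112 (1964), 392--400.
\bibitem{Vd} E.~P.~Vdovin, Regular orbits of solvable linear $p'$-groups, \emph{Sib. \`Elektron. Mat. Izv.} 4 (2007), 345--360.
\bibitem{Wo} T.~R.~Wolf, Large orbits of supersolvable linear groups, \emph{J. Algebra} 215 (1999), 235--247.
\end{thebibliography}
\end{document}
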